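# Polaron–trimer crossover in a strongly interacting Fermi superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** An impurity in a Fermi superfluid can capture a pair and become a trimer. We determine the resulting avoided crossing without a mean-field description of the fermions and without expanding in either scattering length. When the three-body problem has a range $R\ll 1/k_F$, there is a small parameter $1/L$, with $L\simeq\ln(1/k_FR)$, everywhere in the BCS–BEC crossover, including unitarity. For equal masses the minimum splitting tends to $2.86\,\Delta/\sqrt L$, where $\Delta$ is the exact pair order parameter. We obtain both branches through order $L^{-3/2}\ln L$, together with the residues, the effective mass, and the width of the upper branch due to phonon emission. Far from the crossing, the energy goes over into the known form proportional to Tan's contact.

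## I. Introduction

An impurity that attracts both components of a paired Fermi gas can move as a polaron or bind two fermions into a trimer. The condensate mixes these states, as Nishida showed for a narrow Feshbach resonance [1]. Yi and Cui [2] studied broad resonances using a variational state built on the BCS vacuum. They found numerically that the avoided crossings widen towards the BEC side and narrow as the momentum cutoff grows. A related crossing occurs for Bose polarons [3].

For a weakly coupled impurity, the mean-field treatment of the gas has since been removed. Pierce, Leyronas and Chevy [4] obtained the energy to second order in the impurity–fermion scattering length, including a logarithm proportional to the contact (see also [5,6]). Their expansion does not reach the trimer threshold. At stronger coupling, existing calculations use a BCS background [7], an ideal Fermi sea [8], or fixed-node Monte Carlo [9]. In the last, the many-body shift is below the statistical resolution. To our knowledge, the crossing has not been calculated in a controlled way for a strongly interacting superfluid.

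We give such a calculation here. It starts from the vacuum theory of two-neutron halos by Hongo and Son [10,11], in which a shallow trimer couples to its constituents with a logarithmically small strength. The effective Hamiltonian and its running coupling are theirs. We show that this coupling also controls the problem at finite density, however strongly the fermions interact, and we use it to find the spectrum. The physical reason is that the trimer's probability is spread evenly in the logarithm of its size, from $R$ to $1/k_F$. Only a fraction of order $1/L$ lies at distances where the medium matters.

Section II sets up and renormalizes the model. Section III gives the spectrum and its leading order, and Sec. IV derives the corrections. Sections V and VI discuss the dependence on the fermion–fermion interaction and on the range. Section VII concludes.

## II. Model

We set $\hbar$ and the fermion mass to one. The balanced gas is at zero temperature and has scattering length $a$, density $n=k_F^3/3\pi^2$, chemical potential $\mu$ and sound speed $c$. We write $E_F=k_F^2/2$. Its grand-canonical Hamiltonian $K$ is measured from the exact ground state $|0\rangle$, and brackets denote averages in that state.

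With $g_{\rm ff}$ the bare fermion–fermion coupling, define

$$
d=g_{\rm ff}\psi_\downarrow\psi_\uparrow,\qquad \Delta=\langle d\rangle>0,\qquad \tilde d=d-\Delta,\qquad \mathcal C=\langle d^\dagger d\rangle .
$$

Here $\mathcal C$ is the contact density [12]. The order parameter $\Delta$ need not equal the single-particle gap.

The impurity has mass $M$. We also use

$$
M_t=M+2,\qquad m_*=\frac{2M}{M_t},\qquad \lambda=\frac{(2m_*)^{3/2}}{\pi}.
$$

The derivation is renormalized perturbation theory, with three standard physical inputs.

1. The impurity–fermion scattering length $a_{\rm fi}$ is near a value $a_-<0$ at which an $s$-wave trimer reaches threshold. Both $k_F|a_-|$ and $k_F$ times the force ranges are small. There is no other few-body resonance. Deep dimers are ignored until Sec. VI.
2. The gas obeys the operator product expansion (OPE). Its lowest bosonic operators are the identity, $d$ and $d^\dagger$, of dimensions 0, 2 and 2. All others have dimension at least 3 [13].
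3. The only gapless excitations of the gas are phonons, described by superfluid hydrodynamics [14].

### A. Effective Hamiltonian

Introduce fields $b$ and $t$ for the impurity and the trimer, each of dimension $3/2$. Keeping all operators of dimension at most five gives [10]

$$
\mathcal K=K+\int d^3r\left[-b^\dagger\frac{\nabla^2}{2M}b+t^\dagger\Big(\nu-2\mu-\frac{\nabla^2}{2M_t}\Big)t+g_0\,(t^\dagger b\,d+\text{H.c.})\right].\tag{1}
$$

The first omitted operators have dimension six. They include the mean-field coupling of $b$ or $t$ to the density, and they shift energies by $O(k_F|a_-|E_F)$. This is smaller than every inverse power of $L$. Equation (1) also describes excited Efimov states near their thresholds [15].

For one impurity and total momentum $\mathbf Q$, the Lee–Low–Pines transformation [16] gives, in the basis $(b,t)$,

$$
\mathcal K_{\mathbf Q}=K+\begin{pmatrix}(\mathbf Q-\mathbf P)^2/2M& g_0d^\dagger\\ g_0d&(\mathbf Q-\mathbf P)^2/2M_t+\nu-2\mu\end{pmatrix}.\tag{2}
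$$

Here $\mathbf P$ is the momentum of the gas and $d=d(\mathbf 0)$. We take $\mathbf Q=0$ unless stated otherwise.

### B. Three-body parameters

In vacuum, the inverse trimer propagator at energy $-z$, divided by $g_0^2$, is

$$
\Pi_v(z)=\frac{\nu+z}{g_0^2}-\int\frac{d^3q}{(2\pi)^3}\frac{4\pi}{\sqrt{z+q^2/2m_*}-a^{-1}}.\tag{3}
$$

Put $q=\sqrt{2m_*}\,p$ and $y=z-a^{-2}>0$, and cut off $p$ at $\Lambda$. The integral becomes

$$
2\lambda\int_0^\Lambda dp\,\Big(\sqrt{z+p^2}+a^{-1}\Big)\Big(1-\frac{y}{p^2+y}\Big),
$$

which is elementary. Dropping inverse powers of $\Lambda$, we find

$$
\Pi_v(z)=\Pi_0+\lambda\left[\Big(z-\frac2{a^2}\Big)\ln\frac1{R\sqrt z}+\frac{2\sqrt y}{a}\arccos\frac{-1}{a\sqrt z}\right].\tag{4}
$$

The constant $\Pi_0$ collects the terms independent of $z$, and $\ln(1/R)=\ln2\Lambda-\tfrac12+1/\lambda g_0^2$.

All microscopic details of the impurity are contained in $\Pi_0$ and $R$. By dimensional analysis, $R$ is of order $|a_-|$ or the force range, whichever is larger. The constant $\Pi_0$ passes linearly through zero as $1/a_{\rm fi}$ is tuned through the resonance.

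We renormalize at $z_0=k_F^2+a^{-2}$ by defining

$$
\frac1{g^2}=\Pi_v'(z_0)\equiv\lambda L,\qquad \delta=g^2\Pi_v(z_0)-z_0-2\mu .\tag{5}
$$

Equation (4) gives $L=\ln(1/k_FR)+O(1)$. For $|\delta|\lesssim E_F$, the detuning is $\delta=E_T-2\mu+O(E_F/L)$, where $E_T$ is the real part of the vacuum trimer energy.

After rescaling $t$ by $g/g_0$, Eq. (2) contains $g$ in place of $g_0$ and $\delta$ in place of $\nu-2\mu$. Two counterterms subtract the value and slope of the vacuum loop at $z_0$. All limits below are $L\to\infty$ at fixed $k_Fa$ and $M$.

### C. The medium adds no ultraviolet divergence

The expansion in $g$ is useful only if its coefficients contain no further factors of $\ln\Lambda$. We now check this at every order.

In imaginary time, each term is an exact correlator of alternating operators $d$ and $d^\dagger$, joined by free $b$ and $t$ propagators. These propagators are normalized Gaussians, so the spatial integrals do not affect the power counting.

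Let $j$ consecutive vertices approach one another within a time $\tau$. The pair operators scale as $\tau^{-j}$, and the relative times supply $\tau^{j-1}$. An operator of dimension $D$ in their OPE supplies $\tau^{D/2}$. The group therefore contributes

$$
\int_0 d\tau\,\tau^{D/2-2},
$$

which diverges only for $D\le2$. By input 2, there are two cases.

- **The identity.** Its coefficient is a vacuum matrix element, so the earliest operator must be $d^\dagger$. The next operator, $d$, restores the vacuum and leaves a single $t$ line. The group is thus a chain of the loops in Eq. (3).
- **The operator $d$, or its adjoint.** The coefficient of $d$ is a matrix element from two fermions to the vacuum. The group has one more $d$ than $d^\dagger$, so it begins with $d$, which removes both fermions. What follows is again a chain of vacuum loops on a $t$ line.

The only primitive divergence is therefore the loop in Eq. (3), and Eq. (5) removes it. The renormalized series has ultraviolet-finite coefficients determined by the gas alone.

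## III. Polaron energy and residue

Two functions of the impurity-free gas enter the spectrum. For $E\le0$ they are

$$
S^<(E)=\Big\langle\tilde d^\dagger\frac1{K+P^2/2M_t-E}\,\tilde d\Big\rangle,\tag{6}
$$

$$
S^>(E)=\int_0^\infty d\tau\Big\{e^{E\tau}F(\tau)-e^{-z_0\tau}\big[1+(E+2\mu+z_0)\tau\big]F_v(\tau)\Big\}.\tag{7}
$$

Here $F(\tau)=\langle\tilde d\,e^{-\tau(K+P^2/2M)}\tilde d^\dagger\rangle$. Its vacuum counterpart, whose Laplace transform is the loop in Eq. (3), is

$$
F_v(\tau)=\frac{\lambda}{2\tau^2}\left[1+\frac{\sqrt{\pi\tau}}a\,e^{\tau/a^2}\,\mathrm{erfc}\Big(-\frac{\sqrt\tau}a\Big)\right].
$$

Both functions are finite. The total spectral weight in Eq. (6) is $\mathcal C-\Delta^2$. In Eq. (7), the OPE gives $F=e^{2\mu\tau}F_v+O(n\tau^{-1/2})$, so the integral converges at small $\tau$. At low excitation energy $\omega$, both spectral weights vanish as $\omega\,d\omega$ (Sec. IV B), which ensures convergence at $E=0$.

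Define

$$
V=\frac{\Delta}{\sqrt{\lambda L}},\qquad \alpha=\frac{V^2}{\pi^2nc},\qquad
\tilde\delta=\delta+\frac{S^<(0)-S^>(0)}{\lambda L},\qquad \Omega=\sqrt{\tilde\delta^2+4V^2}.\tag{8}
$$

**Main result.** In the crossing region $\delta=O(V)$, the two branches have energies

$$
\boxed{E_\pm=-\frac{S^<(0)}{\lambda L}+\frac{\tilde\delta}2\pm\frac\Omega2\Big[1-2\alpha\ln\frac{E_F}\Omega\Big]+O\big(E_FL^{-3/2}\big).}\tag{9}
$$

The lower branch is stable. The upper branch decays into it by emitting a phonon, at the leading-order rate

$$
\Gamma_+=2\pi\alpha\,\Omega .\tag{10}
$$

Up to corrections $O(\ln L/L)$, the residues and the effective mass of the lower branch are

$$
Z_\mp=\frac12\Big(1\pm\frac{\tilde\delta}\Omega\Big),\qquad \frac1{M_{\rm eff}}=\frac{Z_-}M+\frac{1-Z_-}{M_t}.\tag{11}
$$

Minimizing over the detuning gives

$$
\boxed{\min(E_+-E_-)=\frac{2\Delta}{\sqrt{\lambda L}}\left[1-\frac{\Delta^2}{\pi^2\lambda nc}\,\frac{\ln L}L+O\Big(\frac1L\Big)\right].}\tag{12}
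$$

The functions $S^\lessgtr$ have dropped out of Eq. (12). To the stated accuracy, so has any constant factor in $R$.

### A. Leading order

Write $d=\Delta+\tilde d$ in the renormalized Hamiltonian. Apart from counterterms, it becomes $K+T+h_0+W$, where $T=\mathrm{diag}(P^2/2M,\,P^2/2M_t)$ and

$$
h_0=\begin{pmatrix}0&V\\V&\delta\end{pmatrix},\qquad W=g\begin{pmatrix}0&\tilde d^\dagger\\ \tilde d&0\end{pmatrix}.\tag{13}
$$

Since $\langle W\rangle=0$, the spectrum at order $g$ is that of $h_0$. Its eigenvectors give the leading residues. Adding $\mathrm{diag}(Q^2/2M,\,Q^2/2M_t)$ gives the effective mass. Section IV treats $W$.

### B. A check from the three-body wave function

The value of $V$ can be checked without the field $t$. Let $r$ be the distance between the two fermions and $\boldsymbol\rho$ the impurity's position relative to their centre. Put $\mathbf x=\sqrt{2m_*}\,\boldsymbol\rho$ and $s^2=r^2+x^2$.

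For $R\ll s\ll k_F^{-1},|a|$, the wave function is $u/r$. The function $u$ is harmonic in the four-dimensional half-space $r>0$, with $\partial_ru=0$ on the boundary. The integration measure is $(4/\lambda)\,dr\,d^3x$, and a hemisphere has area $\pi^2s^3$.

The two isotropic solutions describe the two states. The condensate with a free impurity has $u_b=\Delta/4\pi$, and the trimer has $u_t=A/s^2$. Normalizing the trimer over $R<s<1/k_F$ gives $4\pi^2A^2L/\lambda=1$. The mixing matrix element is the Wronskian flux through a hemisphere [17]:

$$
\frac4\lambda\,\pi^2s^3\,u_b\,|\partial_su_t|=\frac{2\pi A\Delta}\lambda=\frac\Delta{\sqrt{\lambda L}}.
$$

This agrees with Eq. (8).

### C. A bound at any $L$

In Eq. (2), keep every state of the $b$ channel but only $|0\rangle$ in the $t$ channel. Eliminating the $b$ channel exactly gives

$$
E\,\big[E-\delta+g^2S^>(E)\big]=V^2.\tag{14}
$$

With the cutoff in place, $\delta-E-g^2S^>(E)+V^2/E$ decreases from $+\infty$ to $-\infty$ on the negative axis. Equation (14) therefore has exactly one negative root. By the variational principle, this root bounds the ground-state energy of Eq. (2) from above at any coupling. It agrees with $E_-$ at order $L^{-1/2}$.

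## IV. Perturbative corrections

Projecting onto the ground state of the gas gives the matrix $h_0+\Sigma(E)$. At second order in $W$,

$$
\Sigma(E)=\Big\langle W\frac1{E-h_0-K-T+i0}\,W\Big\rangle+\text{counterterms}.\tag{15}
$$

In the crossing region, $E$ and $h_0$ are both $O(gE_F)$.

### A. Terms of order $1/L$

Setting $E-h_0=0$ in Eq. (15) makes the resolvent diagonal, so

$$
\Sigma=-g^2\,\mathrm{diag}\big(S^<(0),\,S^>(0)\big).
$$

Diagonalizing $h_0+\Sigma$ gives Eq. (9) without its logarithm.

For intermediate states with energy of order $E_F$ or more, restoring $E-h_0$ changes $\Sigma$ by $O(g^2\Omega)=O(E_FL^{-3/2})$. The one ultraviolet logarithm in this expansion is removed by the slope counterterm. Only phonons can give a larger correction.

### B. Phonons

Let $\theta$ be the phase of the fermion field. Its Lagrangian density is

$$
\frac{n}{2c^2}\big[\dot\theta^2-c^2(\nabla\theta)^2\big],
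$$

so a phonon of momentum $q$ has $|\theta_q|^2=c/2nq$.

At long wavelengths $\tilde d=2i\Delta\theta$. Density fluctuations and the term in $\theta^2$ are smaller by a power of $q$, and so is the recoil energy relative to $cq$. Hence

$$
W=2V\theta\,\sigma_y .
$$

With $\omega=cq$, the spectral weight of this coupling is

$$
4V^2\,\frac{q^2dq}{2\pi^2}\,\frac c{2nq}=\alpha\,\omega\,d\omega .
$$

This is a two-level system coupled to an Ohmic bath [18], with its strength fixed by symmetry.

Because $h_0$ is real and symmetric, $\sigma_y$ exchanges its two eigenstates. The energy denominator for branch $\pm$ is therefore $\pm\Omega-\omega$. We subtract the value at $\Omega=0$, which was counted in Sec. IV A, and integrate up to $\omega_0\sim E_F$:

$$
\alpha\int_0^{\omega_0}\omega\,d\omega\left[\frac1{\pm\Omega-\omega+i0}+\frac1\omega\right]
=\mp\alpha\Omega\ln\frac{\omega_0}\Omega-i\pi\alpha\Omega\,\frac{1\pm1}2+O\Big(\frac{\alpha\Omega^2}{\omega_0}\Big).\tag{16}
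$$

Changing $\omega_0$ by a constant factor affects only the $O(L^{-3/2})$ remainder. The real part of Eq. (16) is the logarithm in Eq. (9). Its imaginary part is $-\Gamma_+/2$ on the upper branch, which gives Eq. (10).

The same integral gives $\partial_E\Sigma=O(\alpha\ln L)$, the error in Eq. (11). Finally, $\ln(E_F/2V)=\tfrac12\ln L+O(1)$ yields Eq. (12).

### C. Higher orders

Consider a contribution to $\Sigma$ with $j\ge3$ vertices. There are three kinds of regions.

- If all intermediate energies are of order $E_F$ or higher, the contribution is $O(g^jE_F)$ by Sec. II C.
- If all are of order $\omega\ll E_F$, each vertex supplies at least one factor $\theta\sim\omega$, and there are $j-1$ denominators. The contribution scales as $g^j\omega$. Its part nonanalytic in $\Omega$ is at most $g^j\Omega$ times a power of $\ln(E_F/\Omega)$.
- In mixed regions, a high-energy subprocess acts on the phonons as a local vertex of order $g^2$ or higher. The largest effect is the shift $\delta\to\tilde\delta$, which changes Eq. (16) by $O(g^4E_F\ln L)$.

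All these terms lie within the remainder in Eq. (9). This completes the derivation of Eqs. (9)–(12).

### D. Away from the crossing

For $|\delta|\sim E_F$, the mixing $V$ can also be treated perturbatively. Only even orders in $g$ contribute, and the lower branch is

$$
E_-=\begin{cases}-g^2\big[\Delta^2/\delta+S^<(-\delta)\big]+O(g^4E_F),&\delta>0,\\[1mm]
\delta-g^2\big[\Delta^2/|\delta|+S^>(\delta)\big]+O(g^4E_F),&\delta<0.\end{cases}\tag{17}
$$

For $\delta\gg E_F$, we have $S^<(-\delta)\to(\mathcal C-\Delta^2)/\delta$ and $\delta\to g^2\Pi_0$. The resonant energy shift becomes

$$
E_-\to-\frac{\mathcal C}{\Pi_0}.\tag{18}
$$

This has the form of the three-body term in Ref. [4], a coupling constant multiplied by the contact. Extrapolated to the resonance, it would diverge. Equations (9) and (17) show what replaces that divergence.

For $V\ll\delta\ll E_F$, Eq. (17) instead gives $E_-\simeq-g^2\Delta^2/\delta$. The inner and outer wings are thus both inversely proportional to the detuning, with strengths in the ratio $\Delta^2/\mathcal C$. This ratio is the condensed fraction of the contact, and it does not depend on $g$.

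## V. Effect of fermion–fermion interaction

At leading order, the gas enters the splitting only through $\Delta$. This quantifies the broadening towards the BEC side seen in Ref. [2]. The ratio $\Delta/E_F$ is exponentially small in the BCS limit and approaches $\sqrt{16/(3\pi k_Fa)}$ in the BEC limit.

For equal masses, $\lambda=8/(3\sqrt3\,\pi)\approx0.490$, so $2V\approx2.86\,\Delta/\sqrt L$. At unitarity, $c=k_F\sqrt{\xi/3}$ with $\xi\approx0.376$ [19], which gives

$$
\alpha\approx\frac{4.3}L\Big(\frac\Delta{E_F}\Big)^2 .
$$

The BEC side provides another check. Near the dimer threshold, Eq. (4) becomes

$$
\Pi_v=\Pi_v(a^{-2})+\frac{2\pi\lambda}a\sqrt y+\lambda y\Big[\ln\frac aR-\frac32\Big]+O(y^{3/2}).
$$

Comparing with the inverse impurity–dimer amplitude $-1/a_{\rm id}+\kappa+R_*\kappa^2$, where $\kappa^2=2m_*y$, identifies a narrow resonance with

$$
R_*=\frac{a\,[\ln(a/R)-3/2]}{2\pi\sqrt{2m_*}}.\tag{19}
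$$

Insert $\Delta^2=8\pi n_B/a$ in Eq. (8), where $n_B=n/2$ is the dimer density. To leading logarithmic accuracy,

$$
V^2=\frac{\pi n_B}{m_*^2R_*}.
$$

Then $-V$ is the known high-density energy of a Bose polaron at a narrow resonance [20]. That result requires $n_BR_*^3\gg1$. On the BEC side, our leading term accordingly needs $k_Fa\ln(a/R)\gg1$.

## VI. Effect of effective range

In a model with momentum cutoff $k_c$, the lowest crossing has $R\sim1/k_c$. Its splitting therefore decreases only as $[\ln(k_c/k_F)]^{-1/2}$. The mean-field shift at the same point is of order $(k_F/k_c)E_F$, which is parametrically smaller.

The crossing narrows much faster as a function of the tuning parameter. Near resonance, $\Pi_0\sim R^{-1}(a_-^{-1}-a_{\rm fi}^{-1})$. The region $|\tilde\delta|\lesssim V$ then has a width in $1/k_Fa_{\rm fi}$ of order

$$
k_FR\,\sqrt L\;\frac\Delta{E_F}.\tag{20}
$$

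The narrowing reported in Ref. [2] thus follows two different laws, one for the energy gap and one for the interval of couplings. Every Efimov threshold with $k_F|a_-|\ll1$ produces a crossing of this form, with its own $R$.

Decay into deep dimers gives $\Pi_0$ an imaginary part of order $\eta_*/R^2$, where $\eta_*$ is the inelasticity parameter [21]. This replaces $\delta$ by $\delta-i\gamma/2$, with $\gamma\sim\eta_*/LR^2$. At the centre of the crossing, the leading splitting becomes $2\sqrt{V^2-\gamma^2/16}$. It survives only for $\gamma<4V$, that is, for

$$
\eta_*\lesssim(k_FR)^2\sqrt L\;\frac{\Delta}{E_F}.
$$

At fixed $\eta_*$, reducing the range therefore makes the crossing harder to observe.

## VII. Summary and discussion

The polaron–trimer crossover has a controlled expansion even when the surrounding superfluid is at unitarity. The minimum splitting, its first logarithmic correction, and the width of the upper branch are fixed by $\Delta$, $n$, $c$, the mass ratio and one logarithm. This extends the mean-field calculations of Refs. [1,2] to the exact superfluid. It also covers the trimer threshold, where the expansion of Ref. [4] does not apply. Since the splitting measures $\langle d\rangle$, the impurity is in principle a probe of the order parameter itself.

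Equation (9) is an asymptotic expansion derived from the inputs of Sec. II. It is not a mathematical theorem about the many-body Schrödinger operator, and we have not proved a lower bound to match Eq. (14). The quantities $\Delta$ and $S^\lessgtr(0)$ must come from a separate calculation or measurement of the pure gas.

The expansion parameter also decreases slowly. At unitarity with $L\approx2$–$3$, the corrections are substantial, and Eq. (10) suggests a strongly damped upper branch. The most direct test would be a Monte Carlo calculation of the lower branch at several densities. Equation (9) predicts that $E_-\sqrt{\lambda L}/\Delta\to-1$ at the centre of the crossing.
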